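\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ff}{\mathcal F}
\newcommand{\ee}{\mathcal E}
\newcommand{\rr}{\mathcal R}
\newcommand{\hh}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\cc}{\mathcal C}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\ex}{ex}
\title{Typical and random partition-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n)$ be the largest size of a family of subsets of an $n$-set that contains no two disjoint sets together with their union. It was found by Kleitman and by Frankl and Kupavskii. We prove that the number of such families is $(1+o(1))2^{\ex(n)}$ if $n\equiv1\pmod 3$, and $(n+1+o(1))2^{\ex(n)}$ otherwise. We also determine the sharp threshold, of order $n^{3/4}2^{-n/3}$, above which the extremal theorem holds inside a random family. The same threshold governs the typical structure of sparse partition-free families. All three results are proved as well for families with no $s$ pairwise disjoint members, for every $s\ge3$ and ground sets of size $0$, $-1$ or $-2$ modulo $s$.
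\end{abstract}

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$, and a \underline{family} is a collection of subsets of $[n]$. A family is \underline{$r$-partition-free} if the union of $r$ pairwise disjoint members is never a member. The members need not be distinct, so the empty set is excluded. For $r=2$ we simply say \underline{partition-free}. These families are the sum-free subsets of $\{0,1\}^n\subset\mathbb Z^n$.

Answering a question of Erd\H os, Kleitman determined the largest partition-free family for $n\equiv1\pmod3$. The other two residues were settled almost fifty years later.

\begin{thm}[Kleitman \cite{K1}, Frankl and Kupavskii \cite{FK}]\label{known}
Let $m=\lfloor n/3\rfloor\ge6$. The maximum size of a partition-free family on $[n]$ is $\ex(n)=\sum_{t=m+1}^{2m+1}\binom nt$. It is attained by one family if $n=3m+1$, and by $n+1$ families otherwise.
\end{thm}

An extremal theorem raises three further questions. How many objects avoid the forbidden configuration? What does a typical sparse one look like? Does the theorem survive inside a random host? For triangle-free graphs they were answered by Erd\H os, Kleitman and Rothschild \cite{EKR}, by Osthus, Pr\"omel and Taraz \cite{OPT}, and by DeMarco and Kahn \cite{DK}. For sum-free sets of integers the first one is the Cameron--Erd\H os conjecture, proved by Green \cite{G} and Sapozhenko \cite{S}.

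We answer all three for partition-free families. Since $\ex(n)=(1-o(1))2^n$, the usual estimate $2^{(1+o(1))\ex(n)}$ for their number is trivial. We find the number itself asymptotically.

\begin{thm}\label{count}
The number of partition-free families on $[n]$ is $(1+o(1))2^{\ex(n)}$ if $n\equiv1\pmod3$, and $(n+1+o(1))2^{\ex(n)}$ otherwise. Almost all of them are contained in an extremal family.
\end{thm}

The method applies equally to Kleitman's other theorem of 1968, on matchings. Fix $s\ge3$, put $r=s-1$, and let
$$N=sa-1-\tau,\qquad \tau\in\{-1,0,1\},\qquad a\to\infty .$$
We treat two problems together.
\begin{itemize}
\item[(M)] Here $\Omega=2^{[N]}$, and $\ff\subset\Omega$ is \underline{admissible} if it has no $s$ distinct pairwise disjoint members.
\item[(P)] Here $\Omega=2^{[N-1]}$, and $\ff\subset\Omega$ is \underline{admissible} if it is $r$-partition-free.
\end{itemize}
For $s=3$ every size of the ground set occurs. A \underline{weight} is a function $w$ on $[N]$ that equals $1+\tau$ at one element $v$ and $1$ elsewhere. Thus $w([N])=sa-1$, where $w(A)=\sum_{x\in A}w(x)$. There are $\kappa$ weights, where $\kappa=1$ if $\tau=0$ and $\kappa=N$ otherwise.

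\medskip\noindent\textbf{Example 1.} In (M), the family $\ee_w=\{A\subset[N]:w(A)\ge a\}$ is admissible. It is extremal by theorems of Kleitman \cite{K2} for $\tau\le0$, and of Quinn, Frankl and Kupavskii for $\tau=1$ (see \cite{FK2,FK3}).

\medskip\noindent\textbf{Example 2.} In (P), the family $\ee_w=\{A\subset[N-1]:a\le w(A)\le ra-1\}$ is admissible. For $r=2$ these are the extremal families of Theorem~\ref{known}.

\medskip
Put $L=\binom Na$. In both problems $\ee_w$ omits the same number $\Delta=\Theta(L)$ of sets, independently of $w$. Define
$$d=\frac{(ra)!}{a!^r\,r!}\ \ \text{ if }\tau\le0,\qquad d=\frac{a-1}{ra-1}\cdot\frac{(ra)!}{a!^r\,r!}\ \ \text{ if }\tau=1,\qquad p_0=\Big(\frac{N\ln(s/r)}{d}\Big)^{1/r}.$$
For partition-free families on $[n]$ we have $d=\binom{2m}{m-1}$ if $n=3m$ and $d=\binom{2m+1}{m}$ otherwise, so $p_0=\Theta(n^{3/4}2^{-n/3})$.

Let $\rr\subset\Omega$ contain each set independently with probability $p$. We write \underline{whp} for ``with probability tending to $1$''.

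\begin{thm}\label{typical}
Fix $s\ge3$ and $\varepsilon>0$, and consider either problem.
\begin{itemize}
\item[(i)] If $(1+\varepsilon)p_0\le p\le1/2$, then $\Pr[\rr\text{ is admissible}]=(\kappa+o(1))(1-p)^\Delta$. Conditioned on being admissible, $\rr$ is whp contained in some $\ee_w$.
\item[(ii)] If $N^2/L\le p\le(1-\varepsilon)p_0$, then, conditioned on being admissible, $\rr$ is whp contained in no $\ee_w$.
\end{itemize}
\end{thm}

Taking $p=1/2$, we see that there are $(\kappa+o(1))2^{|\ee_w|}$ admissible families. This contains Theorem~\ref{count}, and it also counts the families with no $s$ pairwise disjoint members.

\begin{thm}\label{random}
Fix $s\ge3$ and $\varepsilon>0$, and consider either problem.
\begin{itemize}
\item[(i)] If $(1+\varepsilon)p_0\le p\le1$, then whp every largest admissible subfamily of $\rr$ has the form $\ee_w\cap\rr$.
\item[(ii)] If $N^2/L\le p\le(1-\varepsilon)p_0$, then whp no $\ee_w\cap\rr$ is even a maximal admissible subfamily of $\rr$.
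\end{itemize}
\end{thm}

Some lower bound on $p$ is needed in (ii), because $\rr\subset\ee_w$ whp when $p=o(1/L)$. The proofs do not use the extremal theorems quoted above, and the case $p=1$ recovers them for large $N$.

Let us mention the closest earlier work. Balogh and Wagner \cite{BW} found the asymptotics of the logarithm of the number of union-free families. Ghosal \cite{Gh} counted sum-free subsets of the square grid. Approximate random versions of Sperner's theorem are due to Balogh, Mycroft and Treglown \cite{BMT} and to Collares and Morris \cite{CM}. In abelian groups, results of the type of Theorems~\ref{typical} and~\ref{random} were obtained in \cite{ABMS,BMS1}. We follow the outline common to \cite{OPT,ABMS,BMS1}: first obtain the approximate structure, then exclude small defects by Janson's inequality. The difficulty in the cube is that defects occur in all layers, and nearby defects interact strongly. We control this by a greedy selection combined with hypercontractivity.

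Section~2 collects the tools. In Section~3 we prove a stability result, and in Section~4 we study the defects. Sections~5 and~6 contain the proofs of the theorems, and Section~7 lists what remains open.

\section{Basic tools}
Throughout, $N$ is large, and $c,C>0$ are constants that may change from line to line. Put $q=d^{-1/r}$. By Stirling's formula, up to factors polynomial in $N$,
\begin{equation}\label{stirling}
q\approx r^{-a},\qquad L\approx s^{sa}r^{-ra},\qquad qL\approx(s/r)^N .
\end{equation}
Note that $p_0/q\to\infty$.

Define $\phi:2^{[N]}\to\Omega$ as follows. In (M) it is the identity. In (P), $\phi(A)$ is the one of $A$ and $\bar A=[N]\setminus A$ that avoids the element $N$. In both problems the following holds.
\begin{equation}\label{forbid}
\parbox{0.8\textwidth}{If $A_1,\ldots,A_s$ are distinct and partition $[N]$, then no admissible family contains all of $\phi(A_1),\ldots,\phi(A_s)$.}
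\end{equation}
Given $w$, call $A\subset[N]$ \underline{light} if $w(A)<a$. Then $\phi$ maps the light sets bijectively onto $\Omega\setminus\ee_w$. Hence there are $\Delta$ of them. Light sets have size at most $a$, and the binomial coefficients decay geometrically below $N/3$, so indeed $\Delta=\Theta(L)$.

The next inequality is a relative of Kleitman's averaging lemma \cite{K2} and of the inequalities in \cite{FK4}. For $\mathcal X\subset2^R$ put $\lambda(\mathcal X)=\sum_{X\in\mathcal X}\binom{|R|}{|X|}^{-1}$.

\begin{lem}\label{lym}
Let $\mathcal X_1,\ldots,\mathcal X_s\subset2^R$. Suppose that every ordered partition $R=X_1\sqcup\ldots\sqcup X_s$, with empty parts allowed, has $X_i\in\mathcal X_i$ for some $i$. Then $\sum_i\lambda(\mathcal X_i)\ge|R|+1$.
\end{lem}
\begin{proof}
We use induction on $|R|$, the case $R=\emptyset$ being clear. By considering the partition $(\emptyset,R,\emptyset,\ldots,\emptyset)$ and renumbering, we may assume that $\emptyset\in\mathcal X_1$ or $R\in\mathcal X_2$. For $x\in R$, the families $\{X\setminus\{x\}:x\in X\in\mathcal X_1\}$ and $\{X\in\mathcal X_i:x\notin X\}$, $i\ge2$, satisfy the hypothesis on $R\setminus\{x\}$. Averaging their inequalities over $x$ gives
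$$\lambda(\mathcal X_1\setminus\{\emptyset\})+\sum_{i\ge2}\lambda(\mathcal X_i\setminus\{R\})\ge|R|.$$
At least one of the deleted sets contributes a further $1$.
\end{proof}

We need the container theorem of Balogh, Morris and Samotij and of Saxton and Thomason.

\begin{thm}[\cite{BMS2,ST}]\label{cont}
For all $s,C_0,\eta>0$ there is $C_1$ such that the following holds for all sufficiently small $q>0$. Let $\hh$ be a non-empty $s$-uniform hypergraph on $V$ in which, for $1\le i\le s$, any $i$ vertices lie in at most $C_0q^{i-1}e(\hh)/|V|$ edges. Then every independent set $J$ satisfies $I\subset J\subset\G(I)$ for some $I$ with $|I|\le C_1q|V|$, where $\G(I)$ depends only on $I$ and spans at most $\eta e(\hh)$ edges.
\end{thm}

Next, consider functions on the slice $\binom{[n]}\beta$ with the uniform probability measure. They decompose orthogonally as $f=\sum_jf_j$, where $f_j$ lies in the span of the products $\prod_{i=1}^j(x_{u_i}-x_{u_i'})$ with $2j$ distinct indices. Let $\alpha+\beta\le n$, and for an $\alpha$-set $A$ let $Kf(A)$ be the average of $f$ over the $\beta$-sets disjoint from $A$. The operator $K$ multiplies each of the products above by $(-1)^j(\beta)_j/(n-\alpha)_j$, where $(x)_j$ is the falling factorial. The adjoint of $K$ is the same operator with $\alpha,\beta$ exchanged. Hence
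\begin{equation}\label{sing}
\|Kf\|_2^2=\sum_{j\le\alpha}\frac{(\beta)_j}{(n-\alpha)_j}\frac{(\alpha)_j}{(n-\beta)_j}\|f_j\|_2^2\le\sum_j\Big(\frac{\alpha}{n-\beta}\Big)^j\|f_j\|_2^2 .
\end{equation}
When $\beta/n$ is bounded away from $0$ and $1$, we also have the following two facts, with constants independent of $n$.
\begin{itemize}
\item[(H)] For each $j$ there is $C_j$ with $\|f_{\le j}\|_4^2\le C_j\|f_{\le j}\|_2^2$ (Lee and Yau \cite{LY}; see also \cite{FKMW}). By duality and H\"older's inequality, $\|f_{\le j}\|_2^2\le C_j\|f\|_{4/3}^2\le C_j\|f\|_1\|f\|_2$.
\item[(F)] For each $\delta>0$ there is $\zeta>0$ such that every $\{0,1\}$-valued $f$ with $\|f_{\ge2}\|_2^2\le\zeta$ differs from one of $0,1,x_v,1-x_v$ on at most a $\delta$-fraction of the slice (Filmus \cite{Fi}).
\end{itemize}

Finally, we recall some probabilistic estimates (see \cite{JLR}). Consider events, each stating that all trials in a given set of independent trials succeed. Let $\mu$ be the sum of their probabilities. Let $\omega$ be the sum of the joint probabilities over ordered pairs of distinct events that share a trial. Janson's inequality says that none of the events occurs with probability at most $e^{-\mu+\omega}$. By Harris's inequality, this probability is at least the product of the probabilities of the complements. We use Chernoff's bounds, and also
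\begin{equation}\label{tails}
\sum_{j\le k}\frac{x^j}{j!}\le\Big(\frac{ex}k\Big)^k\ \ (0<k\le x),\qquad \Pr[Y\ge k]\le\Big(\frac{ex}k\Big)^k\ \ (k\ge x),
\end{equation}
where $Y$ is binomial with mean at most $x$.

\section{Stability}
For a constant $T$ let $V=\{A\subset[N]:a-T\le|A|\le a+sT\}$. Let $\hh$ be the hypergraph on $V$ whose edges are the partitions of $[N]$ into $s$ members of $V$.

\begin{lem}\label{stab}
For every $\delta>0$ there are $T$ and $\eta>0$ with the following property. Suppose that $\G\subset V$ spans at most $\eta e(\hh)$ edges and $|V\setminus\G|\le\Delta+\eta L$. Then for some $w$ all but at most $\delta L$ light sets lie in $V\setminus\G$.
\end{lem}
\begin{proof}
Choose $\zeta$ small in terms of $\delta$, then $T$ large, then $\eta$ small. For $-T\le j\le sT$ let $y_j$ be the proportion of $(a+j)$-sets missing from $\G$. This layer has size $(r^j+o(1))L$. Put $i=0$ if $\tau\le0$, and $i=-1$ if $\tau=1$. The proportion of light sets in the layer tends to $y^*_j$, where $y_j^*=1$ for $j<i$, $y_j^*=0$ for $j>i$, and $y_i^*$ equals $1/s$, $0$, $1-1/s$ for $\tau=-1,0,1$, respectively. In all cases $\sum_jy_j^*=T-\tau/s$. Only $O(2^{-T}L)$ light sets lie outside $V$, so
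\begin{equation}\label{st1}
\sum_jr^j(y_j-y_j^*)\le\zeta .
\end{equation}

Take random pairwise disjoint $(a-T)$-sets $B_1,\ldots,B_s$. The set $R$ of the remaining elements has size $sT-1-\tau$. Put $\mathcal X_h=\{X\subset R:B_h\cup X\notin\G\}$. Each way of distributing a random ordering of $R$ among the $B_h$ gives a uniformly random partition with prescribed part sizes. There are $\Theta_T(e(\hh))$ partitions with these sizes. So the hypothesis of Lemma~\ref{lym} holds with probability $1-O_T(\eta)$. Since $\E\lambda(\mathcal X_h)\le\sum_jy_j$, we get
\begin{equation}\label{st2}
\sum_j(y_j-y_j^*)\ge-\zeta .
\end{equation}
Therefore $\sum_j(r^j-r^i)(y_j-y_j^*)\le2\zeta$. Every term here is non-negative, and $|r^j-r^i|\ge\frac12\max\{r^j,r^i\}$ for $j\ne i$. Using \eqref{st1} and \eqref{st2} once more for the term $j=i$, we conclude that
$$\sum_j|y_j-y_j^*|=O(\zeta),$$
with a constant depending only on $s$. This handles all layers except that of size $k=a+i$, and finishes the proof for $\tau=0$.

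For $\tau=-1$ let $\mathcal A$ consist of the $k$-sets missing from $\G$. For $\tau=1$ let it consist of the $k$-sets in $\G$. Its density is $\sigma=1/s+O(\zeta)$. We claim that two random disjoint $k$-sets both lie in $\mathcal A$ with probability $O(\zeta)$. For $\tau=-1$, count the members of $\mathcal A$ in a random partition into $a$-sets. This number has mean $1+O(\zeta)$ and vanishes with probability at most $\zeta$, so it exceeds $1$ with probability $O(\zeta)$. For $\tau=1$, take a random partition with sizes $a-1,a-1,a,\ldots,a$. All of its $a$-sets lie in $\G$ with probability $1-O(\zeta)$, while all of its parts do so with probability at most $\zeta$. This proves the claim.

Let $f$ be the indicator of $\mathcal A$, and let $\rho=k/(N-k)=1/r+o(1)$. As in the spectral proof of the Erd\H os--Ko--Rado theorem,
$$O(\zeta)=\langle f,Kf\rangle\ge\sigma^2-\rho\|f_1\|_2^2-\rho^2\|f_{\ge2}\|_2^2=\sigma^2-\rho\sigma(1-\sigma)+(\rho-\rho^2)\|f_{\ge2}\|_2^2 .$$
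As $\sigma^2-\rho\sigma(1-\sigma)=O(\zeta)$, we get $\|f_{\ge2}\|_2^2=O(\zeta)$. By (F) and the value of $\sigma$, there is $v$ such that $\mathcal A$ differs from the family of all $k$-sets containing $v$ in at most $\delta L/2$ sets. The weight with special element $v$ is as required.
\end{proof}

\begin{cor}\label{pairs}
For every $\delta>0$ there are $\eta>0$ and a collection of pairs $(I,Z)$ of disjoint subfamilies of $\Omega$ such that:
\begin{itemize}
\item[(a)] every admissible $\ff$ satisfies $I\subset\ff\subset\Omega\setminus Z$ for some pair;
\item[(b)] if $p\ge p_0$, then $|I|=o(pL)$ for all pairs, and $\sum_{(I,Z)}p^{|I|}\le e^{o(pL)}$;
\item[(c)] for each pair, either $|Z|>\Delta+\eta L$, or $|\Omega\setminus(\ee_w\cup Z)|\le\delta L$ for some $w$.
\end{itemize}
\end{cor}
\begin{proof}
Take $T,\eta$ from Lemma~\ref{stab}. We have $|V|=\Theta(L)$ and $e(\hh)=\Theta(dL)$, and all degrees are $O(d)$. For $2\le i<s$, any $i$ vertices lie in at most $(s-i)^{(s-i)a+O(1)}$ edges. By \eqref{stirling}, this is less than $q^{i-s}=q^{i-1}d$. Also $q^{s-1}d=1$. So Theorem~\ref{cont} applies. The map $\phi$ is injective on $V$, and $V\cap\phi^{-1}(\ff)$ is independent by \eqref{forbid}. Take the pairs $(\phi(I),\phi(V\setminus\G(I)))$. Then (a) is clear, (b) follows from \eqref{tails} and $q=o(p)$, and (c) is Lemma~\ref{stab}.
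\end{proof}

\section{Light sets and their links}
In this section we fix $w$ and its special element $v$ (any element if $\tau=0$). Let $\LL$ be the family of light sets. In (P) we delete $\emptyset$ from $\LL$, since it lies in no admissible family.

For $A\in\LL$ we have $w(\bar A)\ge ra$. The \underline{link} $\Lambda(A)$ consists of the unordered partitions of $\bar A$ into $r$ parts whose weights differ by at most one, and in which the part containing $v$, if there is one, has the smallest weight. The permutations preserving $A$ and $v$ act transitively on $\Lambda(A)$. Every part $B$ has weight between $a$ and $sa/r+1$, so $\phi(B)\in\ee_w$. By \eqref{forbid}, an admissible family containing $\phi(A)$ omits a member of $\phi(e)$ for every $e\in\Lambda(A)$.

The set $\phi(e)$ has $r$ members and determines $e$. For $r\ge3$ this holds because all parts have size less than $N/2$. For $r=2$ in (P), note that $A\ne\emptyset$. Thus the two parts are not complementary, and complementing either or both of them destroys disjointness.

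Call $A$ \underline{critical} if $w(A)=a-1$ and, in addition, $v\in A$ when $\tau\le0$ and $v\notin A$ when $\tau=1$. There are $\Theta(L)$ critical sets, and
\begin{equation}\label{mindeg}
|\Lambda(A)|\ge d\ \text{ for all }A\in\LL,\text{ with equality for critical }A.
\end{equation}
Indeed, if $w(A)=a-1$, then $|\Lambda(A)|$ equals
$$\frac{(ra)!}{a!^r\,r!}\quad\text{for }v\in A,\qquad\frac{(ra-w(v))!}{(a-w(v))!\,a!^{r-1}(r-1)!}\quad\text{for }v\notin A.$$
For lighter $A$ the multinomial coefficient only grows, and the symmetry factor is still at most $r!$ or $(r-1)!$, respectively.

For a collection $X$ of sets let $\pi_A(X)$ be the probability that $X\subset e$ for a uniformly random $e\in\Lambda(A)$. We write $\pi_A(B)$ when $X=\{B\}$.

\begin{cla}\label{codeg}
Let $|X|=i$. If $1\le i<r$, then $\pi_A(X)\le q^ie^{-cN}$. If $2\le i<r$, then $\sum_{A\in\LL}\pi_A(X)\le q^{i-1}e^{-cN}$.
\end{cla}
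\begin{proof}
We may assume that $X$ lies in a partition from the relevant link. The function $\pi_A$ on $i$-element collections has total mass $\binom ri$ and is constant on orbits of the permutations preserving $A$ and $v$. The members of $X$ have size at least $a-2$, and they leave at least $(r-i)a-2$ elements of $\bar A$ uncovered. So the orbit of $X$ has size at least $N^{-C}r^{ra}(r-i)^{-(r-i)a}$. By \eqref{stirling}, $\pi_A(X)\le N^Cq^i(1-i/r)^{(r-i)a}$.

The function $\sum_A\pi_A$ has total mass $O(L)$ and is invariant under all permutations fixing $v$. Up to a bounded factor, the size of the orbit of $X$ is a multinomial coefficient. The number of uncovered elements is at least the size of any member of $X$ minus $O(1)$. So reducing all these sizes to $a-2$ increases the coefficient by at most a bounded factor. The orbit therefore has size at least $N^{-C}s^{sa}(s-i)^{-(s-i)a}$. By \eqref{stirling}, the sum is at most $N^Cq^{i-1}((s-i)/r)^{(s-i)a}$, and $s-i<r$.
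\end{proof}

From now on, norms and inner products of functions on $2^{[N]}$ use the counting measure.

\begin{lem}\label{expand}
For every $\gamma>0$ there is $\theta>0$ such that, if $h:2^{[N]}\to\mathbb R$ satisfies $\|h\|_1\le u$ and $\|h\|_2^2\le u$ with $u\le\theta L$, then $\sum_{A\in\LL}\langle\pi_A,h\rangle^2\le\gamma u$.
\end{lem}
\begin{proof}
Group the sets $B$ into \underline{types} according to $|B\setminus\{v\}|$ and $B\cap\{v\}$. Each type is a slice on $N-1$ elements. On a light type $\mathcal O$, the function $A\mapsto\langle\pi_A,h\rangle$ is a sum of $r$ functions $Kf$, where $f$ is the restriction of $h$ to the type of a part. The parameters satisfy $\alpha\le a$, $\beta\ge a-2$ and $N-1-\beta\ge3a/2-4$. Hence the type of the part has at least $cL$ members, and the ratio in \eqref{sing} is at most $3/4$. By \eqref{sing} and (H), for any $j$ the mean of $(Kf)^2$ on $\mathcal O$ is at most
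$$C_j\Big(\frac u{cL}\Big)^{3/2}+\Big(\frac34\Big)^j\frac u{cL}.$$
Multiply by $r^2|\mathcal O|$ and sum over $\mathcal O$. Since $|\LL|=O(L)$, the result is at most $Cu(C_j\sqrt\theta+(3/4)^j)$. Choose $j$ large and then $\theta$ small.
\end{proof}

We now bring in the random family $\rr$. Let $0<D\le p^rd$. For each $A\in\LL$, mark every $e\in\Lambda(A)$ independently with probability $D/(p^r|\Lambda(A)|)$, which is at most $1$ by \eqref{mindeg}. Call $e$ \underline{live} if it is marked and $\phi(e)\subset\rr$. Each link has $D$ live partitions on average, and liveness is independent of $\rr\setminus\ee_w$.

Distinct partitions $e,e'$ \underline{overlap} if $\phi(e)\cap\phi(e')\ne\emptyset$. Let $\omega(A,A')$ be the expected number of overlapping live pairs $(e,e')\in\Lambda(A)\times\Lambda(A')$. If $\phi(e)$ and $\phi(e')$ share $i$ sets, then $i<r$, and the probability that both are live is $p^{-i}$ times the product of the two probabilities. Therefore
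\begin{equation}\label{omega}
\omega(A,A')\le\frac{D^2}p\sum_B\pi_A(B)\big(\pi_{A'}(B)+\pi_{A'}(\bar B)\big)+\sum_{i=2}^{r-1}\frac{D^2}{p^i}\sum_{|X|=i}\pi_A(X)\pi_{A'}(X).
\end{equation}
By Claim~\ref{codeg} this is at most $e^{-cN}\sum_{i=1}^{r-1}D^2(q/p)^i$. Since $D\le(p/q)^r$, each term of the last sum is at most $\max\{1,D^2\}$. Thus
\begin{equation}\label{tiny}
\omega(A,A')\le e^{-cN}\quad\text{for all }A,A'\in\LL,\text{ provided }D\le2N .
\end{equation}

For the rest of the section assume that $\varepsilon<1/2$ and $p\ge(1+\varepsilon)p_0$, and put $D=\min\{p^rd,2N\}=\Theta(N)$. We have $2p|\LL|\le e^{(1-\varepsilon/2)D}$. This is clear if $D=2N$. Otherwise $p\le N^Cq$, and \eqref{stirling} gives
$$\ln(2p|\LL|)=(1+o(1))N\ln(s/r)\le(1+o(1))\frac D{1+\varepsilon}.$$
Consequently,
\begin{equation}\label{union}
\sum_{\emptyset\ne Q\subset\LL}(2p)^{|Q|}e^{-(1-\varepsilon/4)D|Q|}\le\sum_{k\ge1}e^{-\varepsilon Dk/4}=o(1/N).
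\end{equation}
Fix $\xi>0$ so small that
\begin{equation}\label{xi}
2r\sqrt\xi+3\xi+\xi\ln(e/\xi)\le\varepsilon/4 .
\end{equation}
For $Q\subset\LL$ put $\mu(Q)=D|Q|$ and $\omega(Q)=\sum_{A,A'\in Q}\omega(A,A')$. Call $Q$ \underline{spread} if it is non-empty and $\omega(Q)\le3\xi\mu(Q)$. Define
$$\cc(Q)=\Big\{A\in\LL\setminus Q:\sum_{A'\in Q}\omega(A,A')>\xi D\Big\}.$$
The next lemma is the main step. The greedy selection in it is in the spirit of Kleitman and Winston \cite{KW}.

\begin{lem}\label{main}
For every $\gamma>0$ there is $\theta>0$ such that each non-empty $S\subset\LL$ contains a spread family $Q$ satisfying one of the following:
\begin{itemize}
\item[(A)] $S\subset Q\cup\cc(Q)$ and $p|\cc(Q)|\le\gamma\mu(Q)$;
\item[(B)] $\mu(Q)\ge\theta pL$.
\end{itemize}
\end{lem}
\begin{proof}
Start with $Q=\emptyset$, and add members of $S\setminus(Q\cup\cc(Q))$ one at a time for as long as possible. By \eqref{tiny}, each step increases $\omega(Q)$ by at most $2\xi D+1\le3\xi D$. The final $Q$ is spread, and $S\subset Q\cup\cc(Q)$. Write $\mu=\mu(Q)$ and suppose that $\mu<\theta pL$. We have to bound $|\cc(Q)|$.

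Put $g=\frac Dp\sum_{A\in Q}\pi_A$, so that $pg(B)$ is the expected number of live partitions containing $B$ in the links of $Q$. Then $\|g\|_1=r\mu/p$. Expand $p^2\|g\|_2^2$ as a sum over pairs of partitions. For distinct partitions with a common part, the product of their probabilities is at most $p$ times their joint probability. A single partition has probability at most $p$. Hence
$$p^2\|g\|_2^2\le rp\,(\omega(Q)+\mu)\le2rp\mu .$$
So $h(B)=g(B)+g(\bar B)$ satisfies $\|h\|_1,\|h\|_2^2\le8r\mu/p<8r\theta L$.

Sum \eqref{omega} over $A'\in Q$. The first term gives $D\langle\pi_A,h\rangle$. By Lemma~\ref{expand}, if $\theta$ is small enough, this exceeds $\xi D/2$ for at most $\gamma\mu/(2p)$ sets $A$. By Claim~\ref{codeg} and $q\le p$, the remaining terms, summed also over $A\in\LL$, total at most
$$\sum_{i=2}^{r-1}\frac{D^2}{p^i}\,|Q|\binom ri q^{i-1}e^{-cN}=o(D\mu/p).$$
So they exceed $\xi D/2$ for only $o(\mu/p)$ sets $A$. This gives (A).
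\end{proof}

\section{The proof of Theorems~\ref{count} and~\ref{typical}}
It suffices to prove Theorem~\ref{typical}. We may assume that $\varepsilon<1/2$.

\medskip\noindent\textbf{Above the threshold.}
Apply Lemma~\ref{main} with $\gamma=\xi/2$ to get $\theta$, and take $\delta$ small in terms of $\theta$. We split the event that $\rr$ is admissible into three cases.

\medskip\textsc{Case 1: $|\rr\setminus\ee_w|>\delta pL$ for all $w$.}
Apply Corollary~\ref{pairs} with $\delta/100$. For a pair with $|Z|>\Delta+\eta L$, the event $I\subset\rr\subset\Omega\setminus Z$ has probability at most $p^{|I|}(1-p)^\Delta e^{-\eta pL}$.

For any other pair there is $w$ such that $U=\Omega\setminus(\ee_w\cup Z)$ has at most $\delta L/100$ members. In particular, $|Z|\ge\Delta-\delta L/100$. In the present case $\rr$ must also contain at least $\delta pL/2$ members of $U\setminus I$. By \eqref{tails}, this has probability at most $e^{-\delta pL}$. As $1-p\ge e^{-2p}$, the pair contributes at most $p^{|I|}(1-p)^\Delta e^{-\delta pL/2}$. By (b), Case~1 has probability $o((1-p)^\Delta)$.

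\medskip\textsc{Case 2: $1\le|\rr\setminus\ee_w|\le\delta pL$ for some $w$.}
Fix $w$ and a non-empty $S\subset\LL$ with $|S|\le\delta pL$, and let $Q$ be given by Lemma~\ref{main}. If $\rr\setminus\ee_w=\phi(S)$ and $\rr$ is admissible, then no partition in the links of $Q$ is live. By Janson's inequality this event has probability at most
$$(1-p)^\Delta(2p)^{|S|}e^{-(1-3\xi)\mu(Q)}.$$
In alternative (A), the sum of $(2p)^{|S|}$ over all $S$ with a given $Q$ is at most
$$(2p)^{|Q|}(1+2p)^{|\cc(Q)|}\le(2p)^{|Q|}e^{\xi\mu(Q)}.$$
Since $4\xi\le\varepsilon/4$, by \eqref{union} these $S$ contribute $o(1/N)(1-p)^\Delta$. By \eqref{tails}, the families $S$ in alternative (B) contribute at most
$$(1-p)^\Delta e^{-\theta pL/2}\sum_{k\le\delta pL}\frac{(2p|\LL|)^k}{k!}\le(1-p)^\Delta e^{-\theta pL/2}(C/\delta)^{\delta pL}\le(1-p)^\Delta e^{-\theta pL/4}.$$
There are at most $N$ weights, and $pL$ is exponentially large. So Case~2 also has probability $o((1-p)^\Delta)$.

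\medskip\textsc{Case 3: $\rr\subset\ee_w$ for some $w$.}
Each of these $\kappa$ events has probability $(1-p)^\Delta$ and implies admissibility. For $w\ne w'$ we have $|\ee_w\setminus\ee_{w'}|\ge cL$, so two of them hold together with probability at most $(1-p)^\Delta e^{-cpL}$. Hence Case~3 has probability $(\kappa+o(1))(1-p)^\Delta$. This proves (i).

\medskip\noindent\textbf{Below the threshold.}
Fix $w$, and put $D=p^rd\le N$. Then all partitions in the links of critical sets are marked. Call a critical set $A$ \underline{free} if its link has no live partition. In that case
\begin{equation}\label{free}
(\ee_w\cap\rr)\cup\{\phi(A)\}\ \text{ is admissible.}
\end{equation}
Indeed, $\bar A$ has weight $ra$ and no element of weight zero, so $r$ disjoint subsets of $\bar A$ of weight at least $a$ form a partition from $\Lambda(A)$. This settles (M). In (P), a forbidden configuration is the image of a partition of $[N]$ into $s$ non-empty parts, one of which is $A$ or $\bar A$. It cannot be $\bar A$, since the other parts would then be proper subsets of $A$, and hence light. So the same argument applies.

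By Harris's inequality, $A$ is free with probability at least $(1-p^r)^d\ge(1-e^{-cN})e^{-D}$. Moreover,
\begin{equation}\label{many}
pLe^{-D}\ge N^2/e .
\end{equation}
This is immediate if $D\le1$. If $D>1$, then $p>q$, and it follows from \eqref{stirling} and $D\le(1-\varepsilon)N\ln(s/r)$.

The events ``$\rr\setminus\ee_w=\{\phi(A)\}$ and $A$ is free'' are disjoint. Summing over the $\Theta(L)$ critical sets, we see that $\rr$ is admissible with probability at least $cN^2(1-p)^\Delta$. On the other hand, it lies in some $\ee_{w'}$ with probability at most $N(1-p)^\Delta$. This proves (ii).\qed

\section{The proof of Theorem~\ref{random}}
\textbf{Above the threshold.} We return to the parameters $D$ and $\xi$ of Section~4. This time one live partition is not enough, and we need many that do not overlap.

\begin{cla}\label{matching}
Let $Q$ be spread and $\mu=\mu(Q)$. With probability at least $1-e^{-(1-\varepsilon/4)\mu}$, the links of $Q$ contain more than $\xi\mu$ pairwise non-overlapping live partitions.
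\end{cla}
\begin{proof}
For $F\in\Omega$ let $\mu_F$ be the expected number of live partitions $e$ in these links with $F\in\phi(e)$. Expanding as before, we get $\sum_F\mu_F^2\le r(\omega(Q)+\mu)\le2r\mu$.

If the conclusion fails, then some collection $J$ of at most $\xi\mu$ non-overlapping partitions is live, and no partition avoiding the sets used by $J$ is live. For a fixed $J$ these two events are independent. By the Cauchy--Schwarz inequality, the partitions meeting the sets used by $J$ have total probability at most $\sqrt{r\xi\mu\cdot2r\mu}\le2r\sqrt\xi\,\mu$. By Janson's inequality, the second event has probability at most $\exp(-(1-2r\sqrt\xi-3\xi)\mu)$. The probabilities of the first event sum over $J$ to at most $\sum_{j\le\xi\mu}\mu^j/j!\le(e/\xi)^{\xi\mu}$. Now use \eqref{xi}.
\end{proof}

Choose $\gamma$ with $(2e\gamma/\xi)^{\xi/2}\le1/e$, take $\theta$ from Lemma~\ref{main}, and put $\delta=\xi\theta$. Whp the following statements hold for every $w$ and every spread $Q$ with $\phi(Q)\subset\rr$.
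\begin{itemize}
\item[1.] The links of $Q$ contain more than $\xi\mu(Q)$ non-overlapping live partitions.
\item[2.] If $p|\cc(Q)|\le\gamma\mu(Q)$, then $|\rr\cap\phi(\cc(Q))|\le\xi\mu(Q)/2$.
\end{itemize}
Indeed, both are independent of the event $\phi(Q)\subset\rr$. Claim~\ref{matching} bounds the probability that the first fails. By \eqref{tails}, the second fails with probability at most $e^{-\mu(Q)}$. So \eqref{union} gives the union bound.

Next apply Corollary~\ref{pairs} with $\delta/100$. Whp every pair with $I\subset\rr$ satisfies the following.
\begin{itemize}
\item[3.] If $|Z|>\Delta+\eta L$, then $|\rr\cap Z|>p\Delta+\eta pL/2$. Otherwise $|\rr\setminus(\ee_w\cup Z\cup I)|\le\delta pL/2$ for the weight $w$ given by (c).
\end{itemize}
For each pair this fails with probability at most $e^{-cpL}$, independently of the event $I\subset\rr$, so (b) gives the union bound. Finally, whp $|\rr\setminus\ee_w|\le p\Delta+\eta pL/2$ for all $w$.

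Assume all of this, and let $\ff$ be a largest admissible subfamily of $\rr$. Then $|\rr\setminus\ff|\le p\Delta+\eta pL/2$. By statement~3, the pair associated with $\ff$ has $|Z|\le\Delta+\eta L$. Hence for some $w$ we have $\ff\setminus\ee_w=\phi(S)$ with $S\subset\LL$ and $|S|\le\delta pL$.

Suppose that $S\ne\emptyset$, and take $Q\subset S$ from Lemma~\ref{main}. In alternative (A), statement~2 gives $|S|\le|Q|+\xi\mu(Q)/2\le\xi\mu(Q)$. In alternative (B), we have $|S|\le\xi\theta pL\le\xi\mu(Q)$ as well. By statement~1, the links of $Q$ contain more than $|S|$ non-overlapping live partitions. By \eqref{forbid}, each of them supplies a different member of $(\ee_w\cap\rr)\setminus\ff$. Thus $|\ff|<|\ee_w\cap\rr|$, a contradiction. So $S=\emptyset$ and $\ff=\ee_w\cap\rr$. This conclusion does not involve the marks, and (i) follows.

\medskip\noindent\textbf{Below the threshold.}
Fix $w$, put $D=p^rd$, and let $Y$ count the free critical sets $A$ with $\phi(A)\in\rr$. As in Section~5, each critical set is counted with probability at least $(1-e^{-cN})pe^{-D}$. So $\E Y\ge cN^2$ by \eqref{many}. By Janson's inequality and \eqref{tiny}, two distinct critical sets are both counted with probability at most $(1+e^{-cN})p^2e^{-2D}$. Chebyshev's inequality gives
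$$\Pr[Y=0]\le\frac1{\E Y}+e^{-cN}=O(N^{-2}).$$
So whp $Y>0$ for all of the at most $N$ weights, and (ii) follows from \eqref{free}.\qed

\section{Discussion}
For partition-free families, and for families with no three pairwise disjoint members, our results cover all large ground sets. For $s\ge4$ they cover only three residue classes, and we do not solve the Erd\H os--Kleitman matching problem in the others. There Lemma~\ref{lym} no longer gives the conjectured extremal value, so Section~3 breaks down. Chi, Kupavskii, Sokolov and Wang \cite{CKSW} recently determined the extremal families for every residue when $s$ is large in terms of $N/s$. It would be interesting to have an analogue of Lemma~\ref{stab} for their families with $s$ fixed and $N\to\infty$.

Both thresholds are caused by a single light set whose link contains no partition from $\rr$. We expect that such local obstructions also describe the critical window around $p_0$. Our union bound \eqref{union} needs the factor $1+\varepsilon$ and does not show this.

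Finally, Frankl and Kupavskii \cite{FK} also consider $r$-boxes, which consist of $r$ pairwise disjoint sets and all their non-empty unions. For $r\ge3$ the intermediate unions must be present in $\rr$ as well, so the threshold should be exponentially larger than $p_0$. We leave its determination open.

\begin{thebibliography}{99}
\bibitem{ABMS} N. Alon, J. Balogh, R. Morris, W. Samotij, Counting sum-free sets in abelian groups, Israel J. Math. 199 (2014).
\bibitem{BMS1} J. Balogh, R. Morris, W. Samotij, Random sum-free subsets of abelian groups, Israel J. Math. 199 (2014).
\bibitem{BMS2} J. Balogh, R. Morris, W. Samotij, Independent sets in hypergraphs, J. Amer. Math. Soc. 28 (2015).
\bibitem{BMT} J. Balogh, R. Mycroft, A. Treglown, A random version of Sperner's theorem, J. Combin. Theory Ser. A 128 (2014).
\bibitem{BW} J. Balogh, A. Z. Wagner, On the number of union-free families, arXiv:1601.03659.
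\bibitem{CKSW} C. Chi, A. Kupavskii, G. Sokolov, Y. Wang, Solution of the Erd\H os--Kleitman matching problem for large matchings, arXiv:2612.09792.
\bibitem{CM} M. Collares, R. Morris, Maximum-size antichains in random set-systems, Random Structures Algorithms 49 (2016).
\bibitem{DK} B. DeMarco, J. Kahn, Mantel's theorem for random graphs, Random Structures Algorithms 47 (2015).
\bibitem{EKR} P. Erd\H os, D. J. Kleitman, B. L. Rothschild, Asymptotic enumeration of $K_n$-free graphs, Colloquio Internazionale sulle Teorie Combinatorie, Rome, 1976.
\bibitem{Fi} Y. Filmus, Friedgut--Kalai--Naor theorem for slices of the Boolean cube, Chicago J. Theoret. Comput. Sci. (2016).
\bibitem{FKMW} Y. Filmus, G. Kindler, E. Mossel, K. Wimmer, Invariance principle on the slice, ACM Trans. Comput. Theory 10 (2018).
\bibitem{FK} P. Frankl, A. Kupavskii, Partition-free families of sets, arXiv:1706.00215.
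\bibitem{FK2} P. Frankl, A. Kupavskii, Families with no $s$ pairwise disjoint sets, J. London Math. Soc. 95 (2017).
\bibitem{FK3} P. Frankl, A. Kupavskii, The largest families of sets with no matching of sizes 3 and 4, arXiv:1701.04107.
\bibitem{FK4} P. Frankl, A. Kupavskii, New inequalities for families without $k$ pairwise disjoint members, arXiv:1804.03581.
\bibitem{Gh} A. Ghosal, On the number of sum-free subsets of the square grid, arXiv:2510.15621.
\bibitem{G} B. Green, The Cameron--Erd\H os conjecture, Bull. London Math. Soc. 36 (2004).
\bibitem{JLR} S. Janson, T. \L uczak, A. Ruci\'nski, Random Graphs, Wiley, 2000.
\bibitem{K1} D. J. Kleitman, On families of subsets of a finite set containing no two disjoint sets and their union, J. Combin. Theory 5 (1968).
\bibitem{K2} D. J. Kleitman, Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint, J. Combin. Theory 5 (1968).
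\bibitem{KW} D. J. Kleitman, K. J. Winston, On the number of graphs without 4-cycles, Discrete Math. 41 (1982).
\bibitem{LY} T.-Y. Lee, H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, Ann. Probab. 26 (1998).
\bibitem{OPT} D. Osthus, H. J. Pr\"omel, A. Taraz, For which densities are random triangle-free graphs almost surely bipartite?, Combinatorica 23 (2003).
\bibitem{S} A. A. Sapozhenko, The Cameron--Erd\H os conjecture, Discrete Math. 308 (2008).
\bibitem{ST} D. Saxton, A. Thomason, Hypergraph containers, Invent. Math. 201 (2015).
\end{thebibliography}
\end{document}
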